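# An elementary proof of the reducedness of affine Grassmannian slices in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamnitzer, Muthiah, Weekes and Yacobi proved that the ideal of an affine Grassmannian slice for $SL_n$ is Poisson generated by certain coefficients of principal minors. Their proof rests on Weyman's theorem on nilpotent orbit closures and on Frobenius splitting of Kac–Moody Schubert varieties. We give a short proof from linear algebra, textbook commutative algebra and the classical invariant theory of $GL_r$. The key step is one application of Sylvester's determinant identity.

## 1. Introduction

We work over $\mathbb C$, and $R$ denotes a commutative $\mathbb C$-algebra. We write $M_n$ for the $n\times n$ matrices, $E_{ij}$ for the matrix units, and $a^{(s)}$ for the coefficient of $t^{-s}$ in a series $a$.

### The theorem

We recall the setting of [KWWY, §2]. Let $\Gamma$ be the affine group scheme with
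$$\Gamma(R)=\{g\in 1+t^{-1}M_n(R[[t^{-1}]]) : \det g=1\},$$
and let $S=\mathcal O(\Gamma)$. Up to a nonzero scalar, which does not affect Poisson ideals, the Poisson bracket on $S$ is
$$(u-t)\{g_{ij}(u),g_{kl}(t)\}=g_{kj}(u)g_{il}(t)-g_{kj}(t)g_{il}(u).\tag{1}$$

Let $\mu\le\lambda$ be dominant coweights. Thus $\lambda,\mu\in\mathbb Z^n$ are weakly decreasing, have the same sum, and satisfy $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$. The coweights of $SL_n$ have sum zero, but we allow any sum. Put $\nu=w_0\mu=(\mu_n,\dots,\mu_1)$.

In the thick affine Grassmannian $GL_n((t^{-1}))/GL_n[t]$, set
$$\mathrm{Gr}^\lambda=GL_n[t]\,t^\lambda,\qquad \mathrm{Gr}_\mu=\Gamma\, t^{\nu},\qquad \mathrm{Gr}^\lambda_\mu=\mathrm{Gr}_\mu\cap\overline{\mathrm{Gr}^\lambda}.$$
As a set, $\overline{\mathrm{Gr}^\lambda}$ is the union of the $\mathrm{Gr}^\kappa$ over dominant $\kappa\le\lambda$.

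The stabilizer $H\subset\Gamma$ of $t^\nu$ consists of the upper unitriangular $h$ such that $h_{ij}^{(s)}=0$ whenever $i<j$ and $s>\nu_j-\nu_i$. The ring $\mathcal O(\mathrm{Gr}_\mu)=S^H$ of right $H$-invariants is a Poisson subalgebra of $S$.

Let $\Delta_p$ be the top left $p\times p$ minor of $g$, and put $m_p=\sum_{i>n-p}(\mu_i-\lambda_i)$. In terms of simple coroots, $\lambda-\mu=\sum m_p\alpha_{n-p}$. Let $J=J^\lambda_\mu$ be the Poisson ideal of $S^H$ generated by
$$\Delta_p^{(s)}\qquad(1\le p<n,\ s>m_p).$$

**Theorem 1.** *The ideal $J^\lambda_\mu$ is prime, and it is the ideal of all functions vanishing on $\mathrm{Gr}^\lambda_\mu$. In particular, the scheme it defines is reduced.*

### Previous work

Reducedness was conjectured for all semisimple groups in [KWWY]. Kamnitzer, Muthiah and Weekes [KMW] proved it for $SL_2$, for $SL_3$, and for some $\lambda$ in general $SL_n$. Kamnitzer, Muthiah, Weekes and Yacobi [KMWY] proved it for $SL_n$. Besson, Hong and Yu [BHY1, BHY2] have shown that it fails in every type other than A and C.

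The proof in [KMWY] is the only proof of the full type A statement that I know. It has three ingredients.

1. Weyman's equations for nilpotent orbit closures [W], which are matched with coefficients of minors by the Pieri rule. Weyman obtains them by analysing free resolutions through the cohomology of vector bundles on flag varieties.
2. An isomorphism between a slice for $SL_n$ and a slice for $SL_{kn}$.
3. The results of [KMW] that identify $J^\lambda_\mu$ as an ordinary ideal and pass from $\mu=0$ to general $\mu$. The latter step uses the reducedness of $\mathrm{Gr}_\mu\cap\overline{\mathrm{Gr}^\lambda}$, which comes from Frobenius splitting in Kac–Moody flag varieties [KS].

For the special orbit closures $\{X^e=0\}$, the equations can also be obtained by Frobenius splitting [MWY].

### What is new

The contribution is the proof, which assumes none of the results in 1–3. It uses no sheaf cohomology, free resolutions, positive characteristic or change of group, and it treats all $\mu$ at once.

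The main new step is Lemma 3. Together with a dimension count, it proves the required form of Weyman's theorem (§2). Fitting's lemma then carries the result to loop groups (§3), and two explicit Hamiltonians for each simple root identify the Poisson ideal (§4).

The proof also covers the non-neutral components of the affine Grassmannian of $PGL_n$ (Corollary 7). As noted in [BHY2], these are not addressed in [KMWY].

### Classical facts used

Besides the Jordan and Smith normal forms and basic dimension theory, we use the following.

**(A) Invariant theory of $GL_r$** [P, Chapters 9 and 11]. Rational representations are completely reducible. For $U=\mathbb C^r$, the invariants in $U^{\otimes a}\otimes (U^*)^{\otimes b}$ vanish if $a\ne b$ and are spanned by the permutations if $a=b$ (the first fundamental theorem). For generic matrices $A,B$ of sizes $N\times r$ and $r\times N$, the substitution $X=AB$ identifies $\mathbb C[A,B]^{GL_r}$ with $\mathbb C[X]$ modulo the $(r+1)$-minors of $X$.

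**(B) Unmixedness** [E, Chapter 18]. A generically reduced complete intersection in affine space is reduced.

**(C) Fitting's lemma** [E, §20.2]. The ideal of $(m-j)$-minors of an $m\times m$ matrix depends only on $j$ and on the module that the matrix presents.

## 2. Nilpotent matrices

In this section $\lambda$ is a partition of $N$ with $\ell$ nonzero parts. Put
$$e_j=\lambda_{j+1}+\lambda_{j+2}+\cdots .$$
For $m\ge\ell$, call an $m\times m$ matrix over $R((t^{-1}))$ **$\lambda$-divisible** if its $(m-j)$-minors lie in $t^{e_j}R[t]$ for all $0\le j<\ell$.

Let $X$ be the generic $N\times N$ matrix. Let $I_\lambda\subset\mathbb C[X]$ be the smallest ideal modulo which $t-X$ is $\lambda$-divisible. It is generated by the coefficients of $t^s$, for $s<e_j$, in the $(N-j)$-minors of $t-X$.

**Theorem 2** (Weyman). *The ideal $I_\lambda$ is prime.*

We will embed $\mathbb C[X]/I_\lambda$ in a domain. As in [KP] and [W], the induction removes the first column of $\lambda$.

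### 2.1. The key lemma

Suppose $N>0$. Let $\bar\lambda$ be obtained by subtracting $1$ from each nonzero part of $\lambda$. It is a partition of $r=N-\ell$, and its tail sums are
$$\bar e_j=e_j+j-\ell\qquad(0\le j\le\ell).\tag{2}$$
Let $T=\mathbb C[A,B]$, where $A$ is $N\times r$ and $B$ is $r\times N$. Let $Y$ be the generic $r\times r$ matrix, so that $I_{\bar\lambda}\subset\mathbb C[Y]$. Make $T$ an algebra over $\mathbb C[X]$ by $X=AB$, and over $\mathbb C[Y]$ by $Y=BA$.

**Lemma 3.** *There is a $\mathbb C[X]$-linear map $T/I_{\bar\lambda}T\to\mathbb C[X]/I_\lambda$ sending $1$ to $1$.*

*Proof.* Since $e_{\ell-1}\ge1$, the $(r+1)$-minors of $X$ lie in $I_\lambda$. By (A), there is a $\mathbb C[X]$-algebra homomorphism
$$\pi:T^{GL_r}\to\mathbb C[X]/I_\lambda.$$
Compose it with the equivariant projection $T\to T^{GL_r}$, which is $T^{GL_r}$-linear. We show that the composite kills $I_{\bar\lambda}T$.

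For $y_1,\dots,y_j\in M_r$, define
$$\Phi_j(y_1,\dots,y_j)=\text{the coefficient of }z_1\cdots z_j\text{ in }\det\Big(t-BA+\sum_k z_ky_k\Big).$$
This extends to a $T$-linear, $GL_r$-equivariant map $\Phi_j:T\otimes M_r^{\otimes j}\to T[t]$.

On matrix units $E_{a_1b_1},\dots,E_{a_jb_j}$, the value of $\Phi_j$ is alternating in the $a_k$ and in the $b_k$. When neither list has a repetition, it is, up to sign, the minor of $t-BA$ with these rows and columns deleted. So $I_{\bar\lambda}T$ is spanned by the coefficients of $t^s$, for $s<\bar e_j$, in the values of the maps $\Phi_j$.

Projection onto invariants commutes with equivariant maps. It therefore suffices to prove, for each $j$ with $\bar e_j>0$, that
$$t^{\bar e_j}\ \text{ divides }\ \pi\Phi_j(\tau)\quad\text{for every invariant }\tau\in T\otimes M_r^{\otimes j}.\tag{3}$$

Write $M_r^{\otimes j}=U^{\otimes j}\otimes (U^*)^{\otimes j}$. By polarization and the first fundamental theorem, the invariants $\tau$ are spanned over $T^{GL_r}$ by tensors of the following form:

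- some $U$-slots are paired with $U^*$-slots by the identity $1\in U\otimes U^*$;
- each remaining $U$-slot holds a column of $B$;
- each remaining $U^*$-slot holds a row of $A$.

Permuting the $U$-slots or the $U^*$-slots changes $\Phi_j$ only by a sign. So we may assume that
$$\tau=B\xi_1A\otimes\dots\otimes B\xi_iA\otimes1\otimes\dots\otimes1,$$
where $0\le i\le j$ and the $\xi_k\in M_N$ are matrix units. By the definition of $\Phi_j$, each factor $1$ acts as $\partial_t$:
$$\Phi_j(\tau)=\partial_t^{\,j-i}\,\Phi_i(B\xi_1A,\dots,B\xi_iA).$$
Since $\bar e_j>0$, the parts $\bar\lambda_{i+1},\dots,\bar\lambda_j$ are positive, so $\bar e_i-(j-i)\ge\bar e_j$. It is thus enough to show that $t^{\bar e_i}$ divides $\pi\Phi_i(B\xi_1A,\dots,B\xi_iA)$.

Put $\xi=z_1\xi_1+\dots+z_i\xi_i$. Sylvester's identity $t^{N-r}\det(t-BA')=\det(t-A'B)$, applied to $A'=(1-\xi)A$, gives
$$t^{\ell}\det(t-BA+B\xi A)=\det\big(t\xi+(1-\xi)(t-AB)\big).\tag{4}$$
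Apply $\pi$, so that $AB$ becomes $X$. Expand the right side as a signed sum of products of an $h$-minor of $t\xi$ and the complementary $(N-h)$-minor of $(1-\xi)(t-X)$.

The first factor is $t^h$ times a form of degree $h$ in the $z_k$. Hence only terms with $h\le i$ contribute to the coefficient of $z_1\cdots z_i$. The second factor is divisible by $t^{e_h}$, by the Cauchy–Binet formula and the definition of $I_\lambda$. By (2),
$$h+e_h=\ell+\bar e_h\ge\ell+\bar e_i\qquad(h\le i).$$
Cancelling $t^\ell$ gives the required divisibility, and (3) follows. ∎

### 2.2. A complete intersection

For $i\ge0$, put $v_i=\sum_k\max(\lambda_k-i,0)$. This sequence is convex and eventually zero, and $v_0=N$. Let $Z_\lambda$ be the scheme of matrices $A_i$ of size $v_{i-1}\times v_i$ and $B_i$ of size $v_i\times v_{i-1}$, for $i\ge1$, satisfying
$$B_iA_i=A_{i+1}B_{i+1}\qquad(i\ge1).\tag{5}$$
This scheme and the next lemma are due to Kraft and Procesi [KP]. We give a direct proof by counting stabilizers, in the spirit of [CB].

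**Lemma 4.** *The ring $\mathcal O(Z_\lambda)$ is a domain.*

*Proof.* Let $V$ be the vector space of all $A=(A_i)$. The trace pairing identifies the space of all $B=(B_i)$ with $V^*$. Let $\mathfrak g=\bigoplus_{i\ge1}M_{v_i}$, and for $x=(x_i)\in\mathfrak g$ put $x_0=0\in M_N$. Define
$$\mathfrak g_A=\{x\in\mathfrak g: A_ix_i=x_{i-1}A_i\text{ for all }i\ge1\},\qquad W=\{(A,x):0\ne x\in\mathfrak g_A\}.$$

*Step 1: $\dim W<\dim V$.* For a finitely supported integer sequence $k=(k_0,k_1,\dots)$, put $q(k)=\sum_{i\ge1}k_i(k_i-k_{i-1})$. Then $q(v)=\dim\mathfrak g-\dim V$. If $k$ is nonnegative and nonzero with $k_0=0$, then
$$\begin{aligned}q(k)&=\tfrac12\sum_{i\ge1}(k_i-k_{i-1})^2\ge1,\\ q(v-k)&=q(v)+q(k)+\sum_{i\ge1}k_i(v_{i-1}-2v_i+v_{i+1})>q(v).\end{aligned}\tag{6}$$

Given $x\neq0$, let $k_i^{z,s}$ be the number of Jordan blocks of $x_i$ with eigenvalue $z$ and size at least $s\ge1$. The intertwiners between two Jordan blocks of sizes $a,b$ form a space of dimension $\min(a,b)$ if the eigenvalues agree, and $0$ otherwise. So the intertwiners between $x_i$ and $x_j$ form a space of dimension $\sum_{z,s}k_i^{z,s}k_j^{z,s}$.

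Cover $\mathfrak g\setminus\{0\}$ by finitely many pieces, in each of which the block sizes are fixed and the distinct nonzero eigenvalues vary. Suppose a piece has $p$ such eigenvalues. Then its dimension is at most $p+\dim\mathfrak g-\sum_{z,s}\sum_{i\ge1}(k_i^{z,s})^2$. The fibres of $W$ over it have dimension $\sum_{z,s}\sum_{i\ge1}k_i^{z,s}k_{i-1}^{z,s}$. So this part of $W$ has dimension at most
$$p+\dim\mathfrak g-\sum_{z,s}q(k^{z,s}).$$

For $(z,s)\ne(0,1)$ we have $k_0^{z,s}=0$. At least $p$ of these sequences are nonzero, so by (6) they contribute at least $p$ to the sum. The remaining sequence is $k^{0,1}=v-k$ with $k_i=\operatorname{rank}x_i$, and by (6) it contributes more than $q(v)$. Hence $\dim W<\dim\mathfrak g-q(v)=\dim V$.

*Step 2.* Put $d=2\dim V-\dim\mathfrak g$. The scheme $Z_\lambda$ contains the origin and is cut out by $\dim\mathfrak g$ equations, so each irreducible component has dimension at least $d$.

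For fixed $A$, the equations (5) are given by a linear map $V^*\to\mathfrak g$. Its transpose is $x\mapsto(A_ix_i-x_{i-1}A_i)_i$, with kernel $\mathfrak g_A$. Let $V_h\subset V$ be the locus where $\dim\mathfrak g_A=h$. For $h>0$, the part of $Z_\lambda$ over $V_h$ has dimension
$$\dim V_h+h+\dim V-\dim\mathfrak g\ \le\ \dim W+\dim V-\dim\mathfrak g\ <\ d.$$

So the part over the open set $V_0$ is dense in $Z_\lambda$. That part is the kernel of a surjection of vector bundles on $V_0$, and hence is smooth and irreducible of dimension $d$. Thus $Z_\lambda$ is an irreducible, generically reduced complete intersection. It is reduced by (B). ∎

### 2.3. Proof of Theorem 2

Define $\varphi:\mathbb C[X]\to\mathcal O(Z_\lambda)$ by $X\mapsto A_1B_1$. By Lemma 4, it suffices to show that $\ker\varphi=I_\lambda$.

We construct, by induction on $N$, a $\mathbb C[X]$-linear map $\rho_\lambda:\mathcal O(Z_\lambda)\to\mathbb C[X]/I_\lambda$ with $\rho_\lambda(1)=1$. For $N=0$ both rings are $\mathbb C$. For $N>0$, separate $(A,B)=(A_1,B_1)$ from the other matrices and take the composite
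$$\mathcal O(Z_\lambda)=T\otimes_{\mathbb C[Y]}\mathcal O(Z_{\bar\lambda})\xrightarrow{\ 1\otimes\rho_{\bar\lambda}\ }T/I_{\bar\lambda}T\xrightarrow{\ \text{Lemma 3}\ }\mathbb C[X]/I_\lambda .$$
Then $\rho_\lambda(\varphi(f))$ is the class of $f$ modulo $I_\lambda$. So $\ker\varphi\subset I_\lambda$.

Since $Z_\lambda$ is reduced, the reverse inclusion can be checked at closed points. There (5) gives $X^i=A_1\cdots A_iB_i\cdots B_1$, so $\operatorname{rank}X^i\le v_i$. Thus $X$ is nilpotent, say of Jordan type $\kappa$. For $1\le j\le\ell$ and $i=\lambda_j$,
$$\sum_{k\le j}(\kappa_k-i)\le\operatorname{rank}X^i\le v_i=\sum_{k\le j}(\lambda_k-i).$$
Hence $\kappa_{j+1}+\kappa_{j+2}+\dots\ge e_j$, and this also holds for $j=0$. The invariant factors of $t-X$ are $t^{\kappa_1},\dots,t^{\kappa_N}$, so $t-X$ is $\lambda$-divisible. ∎

## 3. From matrices to loops

We return to Theorem 1. Adding the same integer to all entries of $\lambda$ and $\mu$ does not change $H$, $J$, or the slice as a subset of $\Gamma/H$. So we assume that $\lambda_n\ge1$. Then $\lambda$ is a partition of some $N$ with $n$ nonzero parts, and all $\nu_i\geq1$.

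Let $F\subset S$ be the smallest ideal modulo which the matrix
$$P=g\,t^\nu$$
is $\lambda$-divisible. The next proof uses the familiar correspondence between lattices and matrices [L, MV, PR].

**Proposition 5.** *The ring $S/F$ is a finitely generated domain.*

*Proof.* Call $P\in M_n(R[t])$ *$\nu$-monic* if, for each $j$, the entries in column $j$ of $P-t^\nu$ have degree less than $\nu_j$. Equivalently, $g=Pt^{-\nu}$ lies in $1+t^{-1}M_n(R[[t^{-1}]])$.

The determinant of such a $P$ is monic of degree $N=e_0$, so $\lambda$-divisibility forces $\det g=1$. Hence the $R$-points of $\operatorname{Spec}S/F$ are exactly the $\lambda$-divisible $\nu$-monic matrices. One of them is $t^\nu$, because $\mu\le\lambda$.

For $\nu$-monic $P$, let $Q_P=R[t]^n/R[t]^nP$ be the quotient by the rows of $P$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard row vectors. Multiplying the decomposition $R((t^{-1}))^n=R[t]^n\oplus t^{-1}R[[t^{-1}]]^n$ on the right by $P=gt^\nu$ gives
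$$R((t^{-1}))^n=R[t]^nP\ \oplus\ \bigoplus_j t^{\nu_j-1}R[[t^{-1}]]\,\epsilon_j .$$
So $Q_P$ is a free $R$-module on the $N$ elements $t^s\epsilon_j$ with $0\le s<\nu_j$.

It follows that there is a bijection, natural in $R$, between:

- pairs consisting of a $\nu$-monic $P$ and an $R$-linear isomorphism $Q_P\to R^N$, that is, an element of $GL_N(R)$;
- tuples $(X,w_1,\dots,w_n)\in M_N(R)\times (R^N)^n$ for which the vectors $X^sw_j$, $0\le s<\nu_j$, form a basis of $R^N$.

In one direction, $X$ is the action of $t$ and $w_j$ is the image of $\epsilon_j$. In the other, row $i$ of $P$ is the relation expressing $X^{\nu_i}w_i$ in the given basis.

The matrices $P$ and $t-X$ present the same $R[t]$-module. By (C), one is $\lambda$-divisible if and only if the other is. Therefore $GL_N\times\operatorname{Spec}S/F$ is isomorphic to a nonempty open subscheme of
$$\operatorname{Spec}(\mathbb C[X]/I_\lambda)\times\mathbb A^{Nn}.$$
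By Theorem 2 it is integral and of finite type, and hence so is $\operatorname{Spec}S/F$. ∎

## 4. The Poisson ideal

The next statement is a form of the type A case of [KMW, Theorem 8.4]. We prove it directly on $\Gamma$.

**Proposition 6.** $JS=F$.

*Proof.* Write $a_+$ for the polynomial part of a Laurent series $a$, and $\operatorname{Res}a=a^{(1)}$. Let $f$ be a polynomial in the variables $g_{ij}^{(s)}$, $s\geq 1$. Call a matrix $\nabla$ over $S((t^{-1}))$ a *gradient* of $f$ if $df=\operatorname{Res}\operatorname{tr}(\nabla\,dg)$. This means that the coefficient of $t^{s-1}$ in $\nabla_{ji}$ is $\partial f/\partial g_{ij}^{(s)}$ for all $s\ge1$. We claim that
$$\{f,g\}=(g\nabla)_+\,g-g\,(\nabla g)_+ .$$
The right side depends only on $\nabla_+$. By the Leibniz rule it therefore suffices to take $f=g_{ij}^{(s)}$ and $\nabla=t^{s-1}E_{ji}$. That case follows by multiplying (1) by $(u-t)^{-1}=\sum_{k\ge0}t^ku^{-k-1}$ and taking the coefficient of $u^{-s}$. Consequently
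$$\{f,P\}=\xi P-P\eta,\qquad \xi=(g\nabla)_+,\qquad \eta=t^{-\nu}(\nabla g)_+t^\nu .$$

Let $P_{C,D}$ be the minor of $P$ with rows $C$ and columns $D$. By multilinearity,
$$\{f,P_{C,D}\}=\sum_{k\in C}\sum_l\xi_{kl}\,P_{C[k\to l],\,D}-\sum_{l\in D}\sum_k\eta_{kl}\,P_{C,\,D[l\to k]}.\tag{7}$$
Here $C[k\to l]$ is the list $C$ with $k$ replaced by $l$, and a minor with a repeated row or column is zero.

The top left $p$-minor of $P$ is $t^{m_p+e_{n-p}}\Delta_p$. So the given generators of $J$ are its coefficients in degrees below $e_{n-p}$, for $1\le p<n$. In particular they lie in $F$.

*The inclusion $JS\subset F$.* Let $f\in S^H$. For $k<l$ and $1\le s\le\nu_l-\nu_k$, the function $f$ is invariant under $g\mapsto g(1+zt^{-s}E_{kl})$. Differentiating at $z=0$ shows that the coefficient of $t^{s-1}$ in $(\nabla g)_{lk}$ vanishes.

So the entries of $\eta$ below the diagonal are polynomials in $t$. The other entries are polynomials because $\nu$ is weakly increasing. By (7), $\{f,F\}\subset F$. Thus $F\cap S^H$ is a Poisson ideal of $S^H$ containing the generators of $J$, and $J\subset F$.

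*The inclusion $F\subset JS$.* Fix $1\le i<n$ and put $c=\nu_{i+1}-\nu_i\ge0$. We use two invariant functions.

(a) The function $f=g_{i+1,i}^{(1)}$ is $H$-invariant, because $(gh)^{(1)}=g^{(1)}+h^{(1)}$. It has gradient $E_{i,i+1}$, so
$$\xi=E_{i,i+1},\qquad \eta=t^cE_{i,i+1}.$$

(b) Write $g=by$ with $b$ lower triangular and $y$ upper unitriangular. This is possible, with coefficients polynomial in those of $g$, because the principal minors of $g$ have constant term $1$. The function $f=y_{i,i+1}^{(c+1)}$ is $H$-invariant, because $(yh)_{i,i+1}=y_{i,i+1}+h_{i,i+1}$.

The $(i,i+1)$ entry of $b^{-1}\,dg\,y^{-1}=b^{-1}db+dy\,y^{-1}$ is $dy_{i,i+1}$. So $f$ has gradient $\nabla=t^cy^{-1}E_{i+1,i}b^{-1}$. Then $g\nabla=t^cbE_{i+1,i}b^{-1}$ is lower triangular, while $\nabla g=t^cy^{-1}E_{i+1,i}\,y$ is $t^cE_{i+1,i}$ plus an upper triangular matrix. Hence
$$\xi\text{ is lower triangular},\qquad \eta=E_{i+1,i}+(\text{an upper triangular matrix over }S[t]).$$

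Now fix $p$, and call a series *good* if its coefficients in degrees below $e_{n-p}$ lie in $JS$. The good series form an $S[t]$-module. This module is stable under $\{f,\cdot\}$ for all $f\in S^H$, because $JS$ is.

We show that every $p$-minor $P_{C,D}$ is good, by induction on its *weight* $\sum_{k\in C}k+\sum_{l\in D}l$. The top left minor is good by the definition of $J$; for $p=n$ it equals $t^N$. For any other minor, there is an $i$ such that one of $C,D$ contains $i+1$ but not $i$. Replace that $i+1$ by $i$. The resulting minor $\Delta'$ has smaller weight, so it is good.

Take $f$ from (a) if we changed $C$, and from (b) if we changed $D$. By (7),
$$\{f,\Delta'\}=\pm P_{C,D}+\big(\text{an $S[t]$-combination of $p$-minors of weight less than that of }P_{C,D}\big).$$
So $P_{C,D}$ is good. This proves $F\subset JS$. ∎

### Proof of Theorem 1

The projection $\Gamma\to\Gamma/H$ has a section. Indeed, each coset contains a unique element $g=by$ with $y_{ij}^{(s)}=0$ for $1\le s\le\nu_j-\nu_i$. One finds it by solving for $h_{ij}$ by induction on $j-i$, using
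$$(yh)_{ij}=h_{ij}+y_{ij}+\sum_{i<k<j}y_{ik}h_{kj}.$$
The section gives a ring retraction $S\to S^H$, so $JS\cap S^H=J$. By Propositions 5 and 6,
$$J=F\cap S^H$$
is prime.

By the Smith normal form, the $\mathbb C$-points of $\operatorname{Spec}S/F$ are the $g\in\Gamma$ such that $gt^\nu\in\mathrm{Gr}^\kappa$ for some dominant $\kappa\le\lambda$. They form the preimage of $\mathrm{Gr}^\lambda_\mu$. By Proposition 5 and the Nullstellensatz, $F$ is the ideal of all functions vanishing on this preimage. Hence $J$ is the ideal of all functions vanishing on $\mathrm{Gr}^\lambda_\mu$. ∎

## 5. Schubert schemes

Keep the normalization $\lambda_n\geq1$. The Finkelberg–Mirković Schubert scheme [FM] is the finite type closed subscheme of $GL_n((t))/GL_n[[t]]$ whose $R$-points are locally represented by matrices with determinant in $t^NR[[t]]^\times$ and all $(n-j)$-minors in $t^{e_j}R[[t]]$. The versions for $SL_n$, and for every component of the affine Grassmannian of $PGL_n$, are isomorphic to schemes of this form [BHY2, §3].

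**Corollary 7.** *Every Finkelberg–Mirković Schubert scheme of type A is reduced.*

*Proof.* The scheme is stable under $GL_n[[t]]$. Each of its closed points is a translate of some $t^\nu$, with $\nu=w_0\mu$ and $\mu\le\lambda$ dominant. The translate of the big cell by $t^\nu$ is an open neighbourhood of $t^\nu$. Its points are uniquely represented by the matrices $t^\nu g$ with $g\in GL_n(R[t^{-1}])$ and $g\equiv1 \bmod t^{-1}$. Such a matrix lies in the scheme exactly when its transpose is $\nu$-monic and $\lambda$-divisible. So the scheme meets this neighbourhood in a copy of $\operatorname{Spec}S/F$, which is reduced by Proposition 5. ∎
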